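\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\CAT}{\operatorname{CAT}}

\begin{document}

\title{Isoperimetric constants and contractibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The isoperimetric constant for loops is at most $\frac1{4\pi}$ in a $\CAT(0)$ space and equals $\frac1{2\pi}$ in a round sphere. We show that the threshold for contractibility lies strictly between these two values. Every sphere of dimension at least three carries almost round Riemannian metrics with constant below $\frac1{2\pi}$, and every $2$-connected finite complex is homotopy equivalent to a compact geodesic space with such a constant. On the other hand, a complete length space whose constant is close enough to $\frac1{4\pi}$ is an absolute retract.
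\end{abstract}

\maketitle

\section{Statement of the main results}

The \emph{isoperimetric constant} $C(X)$ of a metric space $X$ is the infimum of all $C$ such that every Lipschitz loop of length $\ell$ in $X$ bounds a Lipschitz disc of area at most $C\ell^2$. Two values of this constant are distinguished. The first is $\frac1{4\pi}$. By theorems of Reshetnyak \cite{Res}, Lytchak--Wenger \cite{LW-acta} and Stadler--Wenger \cite{SW}, a complete length space satisfies $C(X)\le\frac1{4\pi}$ if and only if it is $\CAT(0)$. Such a space is contractible. The second value is $\frac1{2\pi}$, the constant of the round spheres $S^n$, $n\geq 2$. It is an upper bound for all Banach spaces, by Creutz \cite{Cre}, and a lower bound for every space containing an isometrically embedded circle, by Ivanov \cite{Iva}.

In the questions at the end of \cite{LW-intrinsic}, Lytchak and Wenger single out $\frac1{2\pi}$ as a possible threshold, below which features of non-positive curvature might survive. For the branch points of minimal discs this was refuted by Creutz and Romney \cite{CR}, with examples whose constants are arbitrarily close to $\frac1{4\pi}$. We consider the topological form of the problem.

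\begin{problem}
Is every compact geodesic space with $C(X)<\frac1{2\pi}$ contractible? Is there any constant larger than $\frac1{4\pi}$ which forces contractibility?
\end{problem}

We answer both questions. The answer to the first is no, even for Riemannian manifolds which are arbitrarily close to a round sphere $(S^n,g_0)$ in the smooth topology.

\begin{thm}\label{thm:spheres}
For every $n\ge3$ there are an odd polynomial $\varphi$ on $\R^{n+1}$ and a number $c>0$ such that the metrics $g_\varepsilon=(1+\varepsilon\varphi)^2g_0$ on $S^n$ satisfy
\[
C(S^n,g_\varepsilon)\le\frac1{2\pi}-c\,\varepsilon
\]
for all sufficiently small $\varepsilon>0$.
\end{thm}

Using these spheres as building blocks, we show that the inequality $C(X)<\frac1{2\pi}$ places no restriction on the topology above degree two.

\begin{thm}\label{thm:complexes}
Every $2$-connected finite CW complex is homotopy equivalent to a compact geodesic space $X$ with $C(X)<\frac1{2\pi}$. One can choose $X$ bilipschitz homeomorphic to a polyhedron.
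\end{thm}

The answer to the second question is yes. No assumption on dimension or local compactness is needed.

\begin{thm}\label{thm:AR}
There exists $\varepsilon>0$ such that every non-empty complete length space $X$ with $C(X)\le\frac1{4\pi}+\varepsilon$ is an absolute retract. In particular, $X$ is contractible.
\end{thm}

\begin{cor}
The infimum $C_*$ of the isoperimetric constants of non-contractible complete length spaces satisfies $\frac1{4\pi}<C_*<\frac1{2\pi}$.
\end{cor}

To our knowledge, neither strict inequality was known. The closest earlier results on almost Euclidean constants are the stability theorems of \cite{LWY,Wen,SW,IW}, which describe ultralimits of the spaces in question. Theorem~\ref{thm:AR} relies on those of \cite{SW,IW}. All three theorems remain true if $C(X)$ is defined with Sobolev discs, as in these papers.

We do not determine $C_*$, and the number $\varepsilon$ in Theorem~\ref{thm:AR} is not explicit. We also leave open whether $C(X)<\frac1{2\pi}$ forces $\pi_2(X)=0$.

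\subsection{Outline of the proofs}
The extremal loops in the round sphere are the great circles. An odd conformal perturbation does not change their lengths, a fact which underlies the theory of Zoll surfaces of Funk and Guillemin \cite{Gui}. It does change the areas of the hemispheres which they bound. For a given great circle these hemispheres are parametrized by their poles $u\in S^{n-2}$, and the change of area is, to first order, an odd function $\psi(u)$. Displacing the circle adds a linear function of $u$, and all other deformations matter only to second order. Thus, if $\psi$ is not linear, every nearby loop has a filling which is smaller than before. For $n\geq3$ a generic polynomial makes $\psi$ non-linear for all great circles at once. For $n=2$ this mechanism is absent, since every odd function on $S^0$ is linear.

For Theorem~\ref{thm:complexes} we attach cells one at a time, each much larger than the space built before. Arcs in the new cell then obey Dido's inequality, whose constant is exactly $\frac1{2\pi}$; compare the collapsed discs of \cite[Example 11.3]{LW-intrinsic}. If the attaching map is an embedding, a loop containing a nearly extremal arc must spend some length on returning to its starting point. This makes the inequality strict.

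For Theorem~\ref{thm:AR} we show that approximate circumcenters of finite sets satisfy a contraction estimate which is independent of the number of points. Repeated barycentric subdivision then fills simplices of all dimensions with uniform control.

\section{Preliminaries}

\subsection{Areas and fillings}
A Lipschitz map $v$ from a Borel set $E\subset\R^2$ to a metric space has at almost every $z\in E$ a metric derivative $\md v_z$, which is a seminorm on $\R^2$; see \cite{Kir}. The area of $v$ is
\[
\Area(v)=\int_E \frac{\pi}{\mathcal L^2(\{\md v_z\le1\})}\,dz .
\]
It is additive in $E$, and it is the usual area if the target is Riemannian. Composing $v$ with an $L$-Lipschitz map multiplies the area by at most $L^2$.

All paths and loops are Lipschitz, and loops are defined on $S^1=\R/2\pi\Z$. The length of $\gamma$ is denoted by $\ell(\gamma)$. The \emph{filling area} $\Fill(\gamma)=\Fill_X(\gamma)$ of a loop $\gamma$ in $X$ is the infimum of the areas of its Lipschitz extensions to the closed unit disc. It does not depend on the parametrization, because every Lipschitz parametrization is joined to the constant speed one by a Lipschitz homotopy of area zero. If $\alpha\beta$ is a loop and $\sigma$ is a path with the same endpoints as $\alpha$, then
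\begin{equation}\label{eq:cut}
\Fill(\alpha\beta)\le\Fill(\alpha\sigma^{-1})+\Fill(\sigma\beta).
\end{equation}
The constant $C(X)$ is the supremum of $\Fill(\gamma)/\ell(\gamma)^2$ over all non-constant loops, and is $0$ if there are none. It is invariant under rescaling, and an $L$-bilipschitz homeomorphism changes it by a factor of at most $L^4$.

We recall the isoperimetric inequality and Dido's inequality in $\R^k$.

\begin{lem}\label{lem:dido}
Let $\alpha$ be a path of length $a$ in $\R^k$, and let $\zeta$ be the segment with the same endpoints, of length $\rho$. Then $\alpha\zeta^{-1}$ bounds a Lipschitz disc in the convex hull of $\alpha$ of area at most
\[
\min\Big\{\frac{a^2}{2\pi},\ \frac{(a+\rho)^2}{4\pi}\Big\}.
\]
\end{lem}

\begin{proof}
The cone with apex $o$ over a unit speed path $\beta\colon[0,b]\to\R^k$ has area at most $\frac12\sqrt b\,(\int|\beta-o|^2)^{1/2}$. If $\beta$ is the loop $\alpha\zeta^{-1}$ and $o$ is its center of mass, Wirtinger's inequality gives $\int|\beta-o|^2\le b^3/4\pi^2$. This proves the second bound. If $o$ is the midpoint of $\zeta$, the cone over $\zeta$ has area zero and $\alpha-o$ takes opposite values at its endpoints. Wirtinger's inequality for antiperiodic functions gives $\int|\alpha-o|^2\le a^3/\pi^2$, which proves the first bound.
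\end{proof}

\subsection{Upper curvature bounds}
We refer to \cite{BH} for $\CAT(\kappa)$ spaces and ultralimits. Reshetnyak's majorization theorem \cite{Res} and the isoperimetric inequality on $S^2$ imply that a loop of length $\ell<2\pi$ in the round sphere $S^n$ satisfies
\begin{equation}\label{eq:resh}
\Fill(\gamma)\le 2\pi-\sqrt{4\pi^2-\ell^2}=\frac{\ell^2}{2\pi+\sqrt{4\pi^2-\ell^2}}.
\end{equation}

Let $\delta_X(r)$ be the supremum of the filling areas of loops of length at most $r$, where now Sobolev discs of class $W^{1,2}$ are allowed. Then $\delta_X(r)\le C(X)r^2$. Ikonen and Wenger \cite[Theorem 1.3]{IW} prove that a bound $\delta_{X_j}\le\delta$, with $\delta$ positive and right continuous, passes from pointed complete length spaces $X_j$ to their ultralimits. Stadler and Wenger \cite[Theorem A]{SW} prove that a complete length space with $\delta_X(r)\le r^2/4\pi$ for all $r>0$ is $\CAT(0)$. Since an ultralimit does not depend on finitely many terms of the sequence, these results give the following.

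\begin{thm}[\cite{IW,SW}]\label{thm:stability}
If $X_j$ are pointed complete length spaces with $\limsup_j C(X_j)\le\frac1{4\pi}$, then every ultralimit of $(X_j)$ is a $\CAT(0)$ space.
\end{thm}

\subsection{Polyhedra}\label{sec:poly}
A \emph{polyhedron} is a finite union of simplices in a Euclidean space, with the induced metric; see \cite{RS}. Piecewise linear (PL) homeomorphisms between polyhedra are bilipschitz. In a connected polyhedron, any two points are joined by a polygonal path of length at most a constant times their distance. A polyhedron is a PL retract of a neighborhood. Hence, in any space bilipschitz homeomorphic to a polyhedron, all sufficiently short loops satisfy $\Fill(\gamma)\le C'\ell(\gamma)^2$ for some constant $C'$.

\section{Proof of Theorem \ref{thm:spheres}}

Lengths and areas without an index refer to the round metric of $S^n\subset\R^{n+1}$. We write $\|\cdot\|$ for the $L^2$-norm with respect to the probability measure $dt/2\pi$ on $S^1$.

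We will use two kinds of surfaces. First, if two loops satisfy $|\gamma_0-\gamma_1|\le\delta\le1$ everywhere, the radial projection of the linear homotopy between them shows that
\begin{equation}\label{eq:homotopy}
|\Fill(\gamma_0)-\Fill(\gamma_1)|\le\delta\,\big(\ell(\gamma_0)+\ell(\gamma_1)\big).
\end{equation}
Second, let $u\in S^n$ and let $\gamma$ be a loop which avoids $\pm u$. Write
\[
\gamma(t)=\cos r(t)\,u+\sin r(t)\,e(t),\qquad 0<r(t)<\pi,\quad e(t)\in S^n\cap u^\perp .
\]
The geodesic cone $V(\gamma,u)$ with apex $u$ is a Lipschitz disc with boundary $\gamma$. The integral over it of a continuous function $f$, counted with multiplicity, is
\begin{equation}\label{eq:coneint}
\int_{V(\gamma,u)}f=\int_0^{2\pi}\!\!\int_0^{r(t)}f\big(\cos s\,u+\sin s\,e(t)\big)\,\sin s\,|e'(t)|\,ds\,dt .
\end{equation}
Let $\vartheta(t)$ be the angle between $\gamma'(t)$ and the geodesic from $\gamma(t)$ to $u$. Then $\sin r\,|e'|=\sin\vartheta\,|\gamma'|$, and so
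\begin{equation}\label{eq:conearea}
\Area V(\gamma,u)=\int_0^{2\pi}\tan\frac{r(t)}2\,\sin\vartheta(t)\,|\gamma'(t)|\,dt .
\end{equation}

\begin{lem}\label{lem:linear}
Every loop $\gamma$ in $S^n$ satisfies $\Fill(\gamma)\le\ell(\gamma)$.
\end{lem}

\begin{proof}
Choose $u\in S^n$ uniformly at random. Almost surely $\gamma$ avoids $\pm u$. For fixed $t$ with $\gamma'(t)\neq0$, the variables $r$ and $\vartheta$ are independent. Their densities on $[0,\pi]$ are proportional to $\sin^{n-1}$ and $\sin^{n-2}$, respectively. Put $I_k=\int_0^\pi\sin^k$. The mean of $\tan(r/2)=(1-\cos r)/\sin r$ is $I_{n-2}/I_{n-1}$, and the mean of $\sin\vartheta$ is $I_{n-1}/I_{n-2}$. By \eqref{eq:conearea}, the mean area of $V(\gamma,u)$ is $\ell(\gamma)$.
\end{proof}

This allows us to locate the almost extremal loops.

\begin{lem}\label{lem:extremal}
Let $\gamma_j$ be non-constant loops of constant speed $v_j$ in $S^n$ with
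\[
\liminf_{j\to\infty}\frac{\Fill(\gamma_j)}{\ell(\gamma_j)^2}\ge\frac1{2\pi}.
\]
Then $v_j\to1$, and a subsequence converges uniformly to a unit speed great circle $\gamma_\infty$, with $\|\gamma_j'-\gamma_\infty'\|\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:resh} and Lemma~\ref{lem:linear} we have $\ell(\gamma_j)\to2\pi$ and $\Fill(\gamma_j)\to2\pi$. A subsequence converges uniformly to a $1$-Lipschitz loop $\gamma_\infty$, and $\Fill(\gamma_\infty)=2\pi$ by \eqref{eq:homotopy}. By Lemma~\ref{lem:linear}, $\gamma_\infty$ has unit speed. The derivatives $\gamma_j'$ converge weakly to $\gamma_\infty'$ in $L^2$ and their norms converge to $\|\gamma_\infty'\|$, so they converge strongly.

Suppose that the mean value $m\in\R^{n+1}$ of $\gamma_\infty$ is not zero. For small $s>0$ the loop $\beta_s=(\gamma_\infty+sm)/|\gamma_\infty+sm|$ has length at most
\[
\int_0^{2\pi}\frac{dt}{|\gamma_\infty+sm|}=2\pi(1-s|m|^2)+O(s^2).
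\]
Now \eqref{eq:resh} and \eqref{eq:homotopy} give $\Fill(\gamma_\infty)\le2\pi-|m|\sqrt s+O(s)$, a contradiction. Thus $m=0$. Since $\|\gamma_\infty\|=\|\gamma_\infty'\|=1$, we have equality in Wirtinger's inequality. Therefore $\gamma_\infty(t)=a\cos t+b\sin t$ with $a,b\in\R^{n+1}$, and this is a great circle.
\end{proof}

Next we choose the perturbation. For a $2$-plane $P\subset\R^{n+1}$ and a unit vector $u\in P^\perp$, consider the hemisphere
\[
H(P,u)=\{\cos s\,p+\sin s\,u:\ p\in P\cap S^n,\ 0\le s\le\tfrac\pi2\}.
\]
Given an odd function $\varphi$, set
\[
\psi(P,u)=\frac1\pi\int_{H(P,u)}\varphi .
\]
Since $H(P,-u)=-H(P,u)$, this is an odd function of $u$.

\begin{lem}\label{lem:phi}
For $n\ge3$ there are an odd polynomial $\varphi$ and a number $\kappa>0$ with the following property. For every $2$-plane $P$ and every $w\in P^\perp$ there is a unit vector $u\in P^\perp$ such that
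\[
\langle w,u\rangle-\psi(P,u)\ge\kappa\,(1+|w|).
\]
\end{lem}

\begin{proof}
Let $W$ be the space of odd polynomials on $\R^{n+1}$ of degree at most $4n-1$. Let $W_P\subset W$ be the subspace of those $\varphi$ for which $\psi(P,\cdot)$ is the restriction of a linear function on $P^\perp$.

We claim that $W_P$ has codimension at least $2n-1$. As $n\ge3$, there are orthonormal vectors $a,b\in P^\perp$. Consider the $2n-1$ polynomials
\[
\varphi_k(x)=\operatorname{Re}\big(\langle x,a\rangle+i\langle x,b\rangle\big)^k,\qquad k=3,5,\dots,4n-1 .
\]
On $H(P,u)$ we have $\varphi_k(\cos s\,p+\sin s\,u)=\sin^ks\;\varphi_k(u)$. The function $\psi$ belonging to $\varphi_k$ therefore takes the value $\frac2{k+1}\cos k\theta$ at $u=\cos\theta\,a+\sin\theta\,b$. No non-trivial combination of these functions is a combination of $\cos\theta$ and $\sin\theta$. This proves the claim.

The Grassmannian of $2$-planes has dimension $2n-2$, and rotations carry the spaces $W_P$ to one another. Using local sections of the map from $SO(n+1)$ onto the Grassmannian, we see that $\bigcup_PW_P$ is covered by finitely many smooth images of manifolds of dimension less than $\dim W$. Hence there is $\varphi\in W$ which lies in no $W_P$. For this $\varphi$ the function
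\[
G(P,w)=\max_{u\in P^\perp\cap S^n}\big|\langle w,u\rangle-\psi(P,u)\big|,\qquad w\in P^\perp,
\]
is continuous and positive, and $G(P,w)\ge|w|-2\max_{S^n}|\varphi|$. By compactness, $G(P,w)\ge\kappa(1+|w|)$ for some $\kappa>0$. The absolute value in the definition of $G$ can be omitted because the expression inside it is odd in $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Let $\varphi$ and $\kappa$ be as in Lemma~\ref{lem:phi}, and put $c=\kappa/4\pi$. An index $\varepsilon$ indicates the metric $g_\varepsilon$. If the theorem fails, there are numbers $\varepsilon_j\searrow0$ and loops $\gamma_j$ of constant round speed $v_j>0$ such that
\begin{equation}\label{eq:contra}
\Fill_{\varepsilon_j}(\gamma_j)>\frac{1-\kappa\varepsilon_j/2}{2\pi}\,\ell_{\varepsilon_j}(\gamma_j)^2 .
\end{equation}
Since $g_{\varepsilon_j}\to g_0$, Lemma~\ref{lem:extremal} applies. We pass to the subsequence which it provides, and denote by $P_\infty$ the plane of $\gamma_\infty$. From now on we omit the index $j$. All estimates hold for large $j$, and all limits are taken as $j\to\infty$.

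As $\varphi$ is odd, its integral over $\gamma_\infty$ vanishes. Hence
\begin{equation}\label{eq:length}
\ell_\varepsilon(\gamma)=2\pi v+\varepsilon v\int_0^{2\pi}\varphi(\gamma(t))\,dt=2\pi v+o(\varepsilon).
\end{equation}

Let $P$ be the span of the Fourier coefficients $\int\gamma\cos t\,dt$ and $\int\gamma\sin t\,dt$. It is a $2$-plane, and $P\to P_\infty$. Write $\gamma=x+y$ with $x(t)\in P$ and $y(t)\in P^\perp$, and let $\tau\in P^\perp$ be the mean value of $y$. Then $y\to0$ uniformly, so that $\tau\to0$. By the choice of $P$, the function $y$ has no Fourier terms of frequency one. Thus
\begin{equation}\label{eq:wirt}
\|y\|^2\le|\tau|^2+\tfrac14\|y'\|^2 .
\end{equation}
The loop $x$ winds once around the origin of $P$. Let $\theta$ be its polar angle, oriented so that $\theta'$ has mean value $1$. We have $|x|^2=1-|y|^2$, and the Cauchy--Schwarz inequality gives
\[
\big\||x|\,\theta'\big\|^2\ge\big\||x|^{-1}\big\|^{-2}\ge1-\tfrac65\|y\|^2 .
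\]
Since $v^2=|\gamma'|^2\ge|x|^2\theta'^2+|y'|^2$, it follows with \eqref{eq:wirt} that
\[
v^2-1\ge-\tfrac65|\tau|^2+\tfrac7{10}\|y'\|^2 .
\]
We divide by $v+1$, which tends to $2$, and obtain
\begin{equation}\label{eq:speed}
1+\tfrac14\|y'\|^2\le v+|\tau|^2 .
\end{equation}

By Lemma~\ref{lem:phi} with $w=v\tau/\varepsilon$, there is a unit vector $u\in P^\perp$ such that
\begin{equation}\label{eq:pole}
\varepsilon\,\psi(P,u)-v\langle\tau,u\rangle\le-\kappa\varepsilon-\kappa v|\tau| .
\end{equation}
We fill $\gamma$ by the cone $V=V(\gamma,u)$. The function $h=\cos r=\langle y,u\rangle$ tends to zero uniformly, so
\[
\tan\frac r2=\sqrt{\frac{1-h}{1+h}}\le1-h+h^2 .
\]
Using \eqref{eq:conearea}, \eqref{eq:wirt} and \eqref{eq:speed} in turn, we find
\begin{equation}\label{eq:roundarea}
\frac{\Area V}{2\pi}\le v\big(1-\langle\tau,u\rangle+\|y\|^2\big)\le v^2-v\langle\tau,u\rangle+2v|\tau|^2 .
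\end{equation}
After passing to a further subsequence, $u$ converges to some $u_\infty\in P_\infty^\perp$. In \eqref{eq:coneint} we then have $r\to\pi/2$ and $e\to\gamma_\infty$ uniformly, and $e'\to\gamma_\infty'$ in $L^2$. Consequently both $\int_V\varphi$ and $\pi\psi(P,u)$ converge to $\pi\psi(P_\infty,u_\infty)$, and
\[
\Area_\varepsilon V=\int_V(1+\varepsilon\varphi)^2=\Area V+2\pi\varepsilon\,\psi(P,u)+o(\varepsilon).
\]
Combining this with \eqref{eq:pole} and \eqref{eq:roundarea}, and using $\tau\to0$, we get
\[
\frac{\Fill_\varepsilon(\gamma)}{2\pi}\le v^2-\kappa\varepsilon-v|\tau|\,(\kappa-2|\tau|)+o(\varepsilon)\le v^2-\kappa\varepsilon+o(\varepsilon).
\]
In view of \eqref{eq:length} and $v\to1$, this means that
\[
\frac{\Fill_\varepsilon(\gamma)}{\ell_\varepsilon(\gamma)^2}\le\frac{1-\kappa\varepsilon+o(\varepsilon)}{2\pi},
\]
contrary to \eqref{eq:contra}.
\end{proof}

\section{Proof of Theorem \ref{thm:complexes}}

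Let $I=[0,1]$, and let $Q$ and $N$ be polyhedra in the same Euclidean space, with $Q$ connected. We call the passage from $Q$ to $Q\cup N$ an \emph{admissible step} if the pair $(N,N\cap Q)$ is PL homeomorphic to one of the following:
\begin{enumerate}
\item[(I)] $(I^k,I^{k-1}\times\{0\})$ with $k\ge1$;
\item[(II)] $(I^k,\partial I^k)$ with $k\ge3$.
\end{enumerate}

\begin{lem}\label{lem:steps}
Every $2$-connected finite CW complex is homotopy equivalent to a polyhedron obtained from a point by finitely many admissible steps.
\end{lem}

\begin{proof}
By \cite[Proposition 4C.1]{Hat} we may assume that the complex has one $0$-cell and that all other cells have dimension at least $3$. We argue by induction on the number of cells. By simplicial approximation, it suffices to treat a space $Q\cup_hI^k$, where $Q$ is a polyhedron obtained by admissible steps, $k\ge3$, and $h\colon\partial I^k\to Q$ is a PL map.

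Triangulate $Q$. The product $Q\times I$ arises from $Q\times\{0\}$ by adding the prisms $\sigma\times I$ over the simplices $\sigma$, in order of increasing dimension. Each prism is attached along $(\sigma\times\{0\})\cup(\partial\sigma\times I)$, which is a step of type (I). Hence $Q\times I^k$ is also obtained by admissible steps.

The map $z\mapsto(h(z),z)$ is a PL embedding of $\partial I^k$ in $Q\times I^k$. Adding a cone over its image, with apex in a new coordinate direction, is a step of type (II). The result is homotopy equivalent to $Q\cup_hI^k$, because the projection $Q\times I^k\to Q$ is a homotopy equivalence which carries the embedding to $h$.
\end{proof}

Theorem~\ref{thm:complexes} follows by induction from this lemma and the next proposition.

\begin{prop}\label{prop:glue}
Let $Q\subset Q\cup N$ be an admissible step. If $Q$ is bilipschitz homeomorphic to a geodesic space $X$ with $C(X)<\frac1{2\pi}$, then $Q\cup N$ is bilipschitz homeomorphic to a geodesic space $Y$ with $C(Y)<\frac1{2\pi}$.
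\end{prop}

\begin{proof}
\emph{Step 1: a model for the new cell.}
We define a space $M$, a convex Euclidean subset $B\subset M$, a subset $D\subset M$, a set $A\subset B\cap D$, and a number $C_1<\frac1{2\pi}$.

In case (I), let $M=D=I^k$ and $A=B=I^{k-1}\times\{0\}$, and let $C_1=\frac4{9\pi}$.

In case (II), Theorem~\ref{thm:spheres} gives a metric conformal to $g_0$ on $S^k$ with constant less than $\frac1{2\pi}$. Write it in stereographic coordinates, and change the conformal factor so that it is constant near the origin. The change can be made uniformly as small as we wish. We thus obtain a Riemannian sphere $M$ with $C(M)<\frac1{2\pi}$ which contains a flat ball. Choose $C_1$ and $a_0\ge2$ such that
\[
\max\Big\{C(M),\frac4{9\pi}\Big\}<C_1<\frac1{2\pi},\qquad C(M)(a+2)^2\le C_1a^2\quad\text{for }a\ge a_0 .
\]
Rescale $M$ so that the flat ball has radius at least $a_0+2$. Let $B$ be the concentric closed unit ball, let $A=\partial B$, and let $D$ be the closure of $M\setminus B$. Then $D$ is a spherical cap with a smooth metric.

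In both cases we give $D$ its length metric. The pair $(D,A)$ is bilipschitz homeomorphic to $(N,N\cap Q)$, and $C(M)\le C_1$.

Let $\alpha$ be a path in $D$ of length $a$ with both endpoints in $A$. Let $\zeta$ be the segment in $B$ with the same endpoints, and let $\rho$ be its length. Then $\rho\le a$ and
\begin{equation}\label{eq:model}
\Fill_M(\alpha\zeta^{-1})\le
\begin{cases}
a^2/2\pi&\text{always},\\
C_1a^2&\text{if }\rho\le a/3 .
\end{cases}
\end{equation}
Indeed, in case (I), and in case (II) with $a\le a_0$, the path lies in a convex Euclidean set and Lemma~\ref{lem:dido} applies. In case (II) with $a>a_0$ we have $\rho\le2$, and we use the choice of $a_0$.

\smallskip
\emph{Step 2: the space $Y$.}
The identifications of $D$ with $N$ and of $Q$ with $X$ give an embedding $f\colon A\to X$. For some $\Lambda\ge1$ it is $\Lambda$-bilipschitz with respect to the Euclidean distance on $A$. Let $0<\lambda\le1/\Lambda$ be a small number, to be fixed below. Let $\lambda X$ be $X$ with its metric multiplied by $\lambda$, and let $Y$ be obtained by gluing $D$ to $\lambda X$ along $f$.

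A \emph{chain} in $Y$ is a concatenation of finitely many paths, each of which is a path in $\lambda X$ or a path in $D$. Its length $L$ is the sum of the lengths of the pieces, measured in $\lambda X$ and $D$ respectively. The distance between two points of $Y$ is the infimum of the lengths of chains which join them. By Section~\ref{sec:poly}, $Y$ is bilipschitz homeomorphic to $Q\cup N$. It is a compact length space, and hence geodesic. The natural map $D\to Y$ is $1$-Lipschitz.

For $\alpha$ as in Step 1, the distance $w$ in $\lambda X$ between the images under $f$ of its endpoints satisfies
\begin{equation}\label{eq:w}
\lambda\rho/\Lambda\le w\le\lambda\Lambda\rho\le a .
\end{equation}
So chains cannot shorten distances in $\lambda X$, and $\lambda X$ is isometrically embedded in $Y$.

\smallskip
\emph{Step 3: transferring discs from $M$ to $Y$.}
We claim that there is $K\ge1$, depending only on $k$, such that the following holds when $K\lambda^2\Lambda^2\le1$. Every loop $\beta$ in $D$ satisfies
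\begin{equation}\label{eq:closed}
\Fill_Y(\beta)\le\Fill_M(\beta).
\end{equation}
Moreover, for $\alpha$ and $\zeta$ as in Step 1 and any disc $v$ in $M$ with boundary $\alpha\zeta^{-1}$, there is a path $\xi$ in $\lambda X$ with the same endpoints in $Y$ as $\alpha$ such that
\begin{equation}\label{eq:transfer}
\ell(\xi)\le K\lambda\Lambda\rho,\qquad \Fill_Y(\alpha\xi^{-1})\le\Area(v).
\end{equation}

In case (I) this is clear, with $\xi=f\circ\zeta$. In case (II) we use the averaging argument of Federer and Fleming \cite{FF}. Let $z$ be a point of the ball of radius $\frac12$ concentric with $B$. Define $p_z\colon M\setminus\{z\}\to D$ to be the identity on $D$ and the radial projection from $z$ to $A$ on $B\setminus\{z\}$. At $x\in B\setminus\{z\}$ the derivative of this projection is bounded by a constant times $|x-z|^{-1}$.

Since $k\ge3$, almost no $z$ lies in the image of $v$, and the averages over $z$ of $|x-z|^{-1}$ and $|x-z|^{-2}$ are bounded independently of $x$. Put $E=v^{-1}(B)$. By Fubini's theorem and Markov's inequality there is $z$ outside the image of $v$ with
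\[
\Area(p_z\circ v|_E)\le K\Area(v|_E),\qquad \ell(p_z\circ\zeta)\le K\rho .
\]
The map $p_z\circ v$ is Lipschitz, because $v$ stays away from $z$. Regard it as a disc in $Y$. On $E$ it equals $f\circ p_z\circ v$, so its area there is at most $K\lambda^2\Lambda^2\Area(v|_E)\le\Area(v|_E)$. On the complement of $E$ its area is at most that of $v$. This proves \eqref{eq:transfer} with $\xi=f\circ p_z\circ\zeta$. The same argument, without $\zeta$, proves \eqref{eq:closed}.

\smallskip
\emph{Step 4: the cost of removing an arc.}
Put $K'=\Lambda^2\big((K+1)^2+1\big)$. Fix $\lambda>0$ so small that $K\lambda^2\Lambda^2\le1$ and that the inequalities
\begin{equation}\label{eq:choice}
C_1+K'\lambda^2<C_2,\qquad \frac1{2\pi}+K'\lambda^2<C_2\Big(1+\frac{2\lambda}{3\Lambda}\Big)
\end{equation}
hold for $C_2=\frac1{2\pi}$. Then fix $C_2$ with $C(X)\le C_2<\frac1{2\pi}$ for which they still hold.

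Let $\alpha$ be as in Step 1, and let $\sigma$ be a geodesic in $\lambda X$ with the same endpoints in $Y$. Its length is $w$. We claim that
\begin{equation}\label{eq:arc}
\Fill_Y(\alpha\sigma^{-1})\le C_2\,(a-w)(a+3w).
\end{equation}
For $\xi$ as in \eqref{eq:transfer}, the loop $\xi\sigma^{-1}$ lies in $\lambda X$ and has length at most $(K+1)\lambda\Lambda a$. Moreover $C(X)<1$, and $3C_2w^2\le\lambda^2\Lambda^2a^2$ by \eqref{eq:w}. Using \eqref{eq:cut} and \eqref{eq:transfer}, and taking the infimum over $v$, we obtain
\[
\Fill_Y(\alpha\sigma^{-1})+3C_2w^2\le\Fill_M(\alpha\zeta^{-1})+K'\lambda^2a^2 .
\]
If $\rho\le a/3$, the right side is at most $C_2a^2$, by \eqref{eq:model} and the first inequality in \eqref{eq:choice}. If $\rho>a/3$, then $w\ge\lambda a/(3\Lambda)$ by \eqref{eq:w}. In this case the right side is at most $C_2(a^2+2aw)$, by \eqref{eq:model} and the second inequality in \eqref{eq:choice}. Since $(a-w)(a+3w)=a^2+2aw-3w^2$, the claim follows in both cases.

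\smallskip
\emph{Step 5: arbitrary loops.}
We first show that a closed chain $\gamma$ of length $L$ satisfies $\Fill_Y(\gamma)\le C_2L^2$. If all pieces are in $D$, this follows from \eqref{eq:closed}. Otherwise we merge consecutive pieces in $D$, so that each of them has its endpoints in $A$, and argue by induction on their number.

If there is no such piece, then $\gamma$ lies in $\lambda X$ and the bound holds. If there is one, write $\gamma=\alpha\beta$, where $\alpha$ is a piece in $D$ of length $a$ and $\beta$ is a chain of length $b=L-a$. Let $\sigma$ and $w$ be as in Step 4. Then $w\le a$ by \eqref{eq:w}, and $w\le b$ because $\lambda X$ is isometrically embedded in $Y$. By \eqref{eq:cut}, \eqref{eq:arc} and the induction hypothesis for $\sigma\beta$,
\[
\Fill_Y(\gamma)\le C_2(a-w)(a+w+2b)+C_2(w+b)^2=C_2(a+b)^2 .
\]

Finally, let $\gamma$ be any loop of length $\ell>0$ in $Y$. Divide it into $m$ arcs of length $\ell/m$. Replace each arc by a chain with the same endpoints and of length at most $(1+\frac1m)\ell/m$. For large $m$, Section~\ref{sec:poly} and \eqref{eq:cut} give
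\[
\Fill_Y(\gamma)\le C_2\Big(1+\frac1m\Big)^2\ell^2+m\,C'\Big(\frac{3\ell}m\Big)^2 .
\]
Letting $m\to\infty$ we conclude that $C(Y)\le C_2<\frac1{2\pi}$.
\end{proof}

\section{Proof of Theorem \ref{thm:AR}}

For a point $x$ and a non-empty bounded set $A$ in a metric space, put $R(x,A)=\sup_{a\in A}d(x,a)$. The following lemma is a stable version of Jung's theorem for $\CAT(0)$ spaces, which is due to Lang and Schroeder \cite{LS}.

\begin{lem}\label{lem:centers}
There exists $\varepsilon>0$ such that every complete length space $X$ with $C(X)\le\frac1{4\pi}+\varepsilon$ has the following property. One can assign a point $c(A)\in X$ to each non-empty finite set $A\subset X$ in such a way that $c(\{x\})=x$ and
\begin{equation}\label{eq:centers}
d\big(c(A),c(A')\big)\le\tfrac34\diam A\qquad\text{whenever }\emptyset\neq A'\subset A .
\end{equation}
\end{lem}

\begin{proof}
Given $\varepsilon$ and $X$, put $c(\{x\})=x$, and for all other $A$ choose $c(A)$ with
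\[
R(c(A),A)\le\inf_{x\in X}R(x,A)+\varepsilon\diam A .
\]
Suppose that the lemma fails for $\varepsilon=1/j$, for every $j\geq1$. We obtain spaces $X_j$ and finite sets $A_j'\subset A_j\subset X_j$ which violate \eqref{eq:centers}. Rescale $X_j$ so that $\diam A_j=1$, and choose base points in $A_j$. By Theorem~\ref{thm:stability}, an ultralimit $X_\omega$ of these spaces is $\CAT(0)$.

Let $A'\subset A\subset X_\omega$ be the sets of limits of sequences from $A_j'$ and $A_j$, respectively. Then $\diam A\le1$. The sequences $c(A_j)$ and $c(A_j')$ are bounded, and their limits $p,p'\in X_\omega$ satisfy $d(p,p')\ge\frac34$. By choosing farthest points in each $A_j$, we see that
\[
R(x,A)=\lim\nolimits_\omega R(x_j,A_j)\qquad\text{for every }x=(x_j)\in X_\omega .
\]
Hence $p$ minimizes $R(\cdot,A)$. In the same way $p'$ minimizes $R(\cdot,A')$.

Let $x_t$, $t\in[0,1]$, be the geodesic from $p$ to a point $x\in X_\omega$. The $\CAT(0)$ inequality gives
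\[
R(p,A)^2\le R(x_t,A)^2\le(1-t)R(p,A)^2+tR(x,A)^2-t(1-t)\,d(x,p)^2 .
\]
Rearranging, dividing by $t$ and letting $t\to0$, we find
\begin{equation}\label{eq:variance}
R(p,A)^2+d(x,p)^2\le R(x,A)^2 .
\end{equation}
For $x\in A$ the right side is at most $1$. Taking the supremum over these $x$ yields $R(p,A)^2\le\frac12$. Now apply \eqref{eq:variance} to $A'$ and $p'$, with $x=p$. This gives
\[
d(p,p')^2\le R(p,A')^2\le R(p,A)^2\le\tfrac12<\tfrac9{16},
\]
a contradiction.
\end{proof}

For a simplex $\sigma$ we denote by $\sigma^0$ its set of vertices.

\begin{lem}\label{lem:realize}
Let $X$ be a complete metric space with an assignment $c$ as in Lemma~\ref{lem:centers}, and let $\Sigma$ be any simplicial complex. Every map $F$ from the vertices of $\Sigma$ to $X$ extends to a map $F\colon\Sigma\to X$ which is continuous on each simplex $\sigma$ and satisfies
\begin{equation}\label{eq:realize}
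d(F(x),F(v))\le6\diam F(\sigma^0)\qquad\text{for }x\in\sigma,\ v\in\sigma^0 .
\end{equation}
\end{lem}

\begin{proof}
Extend $F$ to the vertices of the barycentric subdivision by sending the barycenter of each simplex $\sigma$ to $c(F(\sigma^0))$. Repeat this for all iterated subdivisions. Write $\Delta(\sigma)=\diam F(\sigma^0)$.

Let $\sigma$ be a simplex of some subdivision, and let $\sigma_1\subset\sigma$ be a simplex of the next one. The vertices of $\sigma_1$ are the barycenters of a nested family of faces of $\sigma$. Hence $\Delta(\sigma_1)\le\frac34\Delta(\sigma)$ by \eqref{eq:centers}. Also by \eqref{eq:centers}, the images of all vertices of $\sigma$ and of $\sigma_1$ lie within distance $\frac34\Delta(\sigma)$ of $c(F(\sigma^0))$. They are therefore within distance $\frac32\Delta(\sigma)$ of each other. Since $\frac32\sum_{i\ge0}(\frac34)^i=6$, inequality \eqref{eq:realize} holds for $\sigma$ whenever $x\in\sigma$ is a vertex of a later subdivision.

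Now fix a simplex $\sigma$ of $\Sigma$ and an integer $j$. Two sufficiently close points of $\sigma$ lie in simplices of the $j$-th subdivision of $\sigma$ which have a common vertex. If $F$ has been defined at both points, their images are thus at distance at most $12(\frac34)^j\Delta(\sigma)$. So $F$ is uniformly continuous on a dense subset of $\sigma$, and it extends continuously to $\sigma$ because $X$ is complete. The extensions agree on common faces and satisfy \eqref{eq:realize}.
\end{proof}

It remains to apply the extension argument of Dugundji \cite{Dug}.

\begin{proof}[Proof of Theorem \ref{thm:AR}]
Let $\varepsilon$ be as in Lemma~\ref{lem:centers}. Let $Z$ be a non-empty closed subset of a metric space $W$, and let $g\colon Z\to X$ be continuous. We show that $g$ extends continuously to $W$.

The open balls of radius $\frac13\dist(x,Z)$ around the points $x\in W\setminus Z$ cover $W\setminus Z$. Choose a locally finite refinement $\{U_i\}$ by non-empty open sets. Then $\diam U_i\le\dist(U_i,Z)$. Pick $z_i\in Z$ with $\dist(z_i,U_i)\le2\dist(U_i,Z)$, so that
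\begin{equation}\label{eq:dug}
d(z_i,z)\le4\,d(x,z)\qquad\text{for all }x\in U_i,\ z\in Z .
\end{equation}
Let $\Sigma$ be the nerve of $\{U_i\}$, and let $\Phi\colon W\setminus Z\to\Sigma$ be given by a subordinate partition of unity. Apply Lemma~\ref{lem:realize} to the map which sends the vertex $i$ to $g(z_i)$, and extend $g$ by $F\circ\Phi$.

Locally $\Phi$ takes values in a finite subcomplex, so the extension is continuous on $W\setminus Z$. If $x\in W\setminus Z$ tends to $z\in Z$, then by \eqref{eq:dug} the points $g(z_i)$ with $x\in U_i$ tend to $g(z)$, uniformly in $i$. By \eqref{eq:realize}, $F(\Phi(x))$ also tends to $g(z)$. Hence the extension is continuous on $W$.

Taking $g$ to be the identity of $X$ shows that $X$ is a retract of every metric space containing it as a closed subset. Finally, take $W=X\times[0,1]$ and $Z=X\times\{0,1\}$, with $g$ equal to the identity on one end and constant on the other. The extension is a contraction of $X$.
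\end{proof}

\end{document}
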